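# Variational estimation of Gibbs point processes without mixing: normality, long range and efficiency

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Baddeley and Dereudre [BD] introduced two explicit estimators of the interaction parameters of a Gibbs point process in $\mathbb R^d$, the grid estimator and the shift-invariant estimator. They proved that both are consistent. They proved asymptotic normality only for the grid estimator, assuming finite range and third moments, and left the shift-invariant case open.

The best related results known to me are the following.

- **Finite range.** Central limit theorems for conditionally centred fields need no mixing [JK, CJ, De]. However, the shift-invariant estimating function of [BD] is not conditionally centred.
- **Infinite range.** Coeurjolly and Lavancier [CL] proved asymptotic normality of pseudolikelihood estimators for pair potentials decaying like $|x|^{-s}$ with $s>2d$. They left slower decay open. Their condition excludes the Lennard-Jones model in $\mathbb R^3$.
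- **Efficiency.** Likelihood asymptotics are known in weak-dependence regimes [Ma, Je]; see [DL] for the difficulties in general. Only "semi-optimal" Takacs–Fiksel estimators are constructed in [CGKW]. Efficiency gains from richer estimating equations are studied for lattice fields in [Ja] and for independent samples in [NY].

This paper proves four results.

1. With an explicit boundary correction, the shift-invariant estimator is asymptotically normal in every dimension, under second moments (Theorem 1).
2. Without the correction it is asymptotically normal for $d=1$, and for $d=2$ under ergodicity along the axes. In every dimension $d\ge3$ it can fail to converge at the square-root rate (Theorem 2). So the question of [BD], as posed, has a negative answer.
3. For smooth pair potentials, including all inverse power laws, there is an explicit asymptotically normal estimator in the **whole summable range $s>d$** (Theorem 3).
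4. For finite-range Lipschitz interactions, one simulation-free variational estimator **attains the Cramér–Rao bound** whenever the Fisher information per unit volume is finite. For superstable pair potentials this holds at almost every parameter value, in every phase (Theorem 4).

Theorem 3 uses derivative bounds that [CL] do not need, and it concerns a different estimator. Theorem 4 makes no claim about finite samples or about the maximum likelihood estimator itself.

## 2. Setting and statements

A configuration $\omega$ is a locally finite subset of $\mathbb R^d$. Put
$$N_\Lambda=\#(\omega\cap\Lambda),\qquad \mathcal F_\Lambda=\sigma(\omega\cap\Lambda),\qquad \mathcal G_\Lambda=\mathcal F_{\Lambda^c}\vee\sigma(N_\Lambda).$$
Write $\Lambda_n=(-n,n)^d$, $\ell_n=(2n)^d$ and $F_u(\omega)=F(\omega-u)$. The sup norm on $\mathbb R^d$ is $\|\cdot\|$, and $\|\cdot\|_q$ is the $L^q$ norm.

The energy is $H_\Lambda=H^0_\Lambda+\theta\cdot\mathbf H_\Lambda$, where $\mathbf H=(H^1,\dots,H^p)$. Each family $H^j$ is shift invariant. For $\Lambda\subset\Lambda'$, $H^j_{\Lambda'}$ is the sum of $H^j_\Lambda$ and an $\mathcal F_{\Lambda^c}$-measurable function. The known term $H^0$ may equal $+\infty$ and need not be hereditary. The gradient $\nabla_xH^j$ with respect to a point $x\in\omega$ is assumed to exist almost everywhere, and is set to zero elsewhere.

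A measure is *canonical Gibbs* if, given $\mathcal G_\Lambda$, the points in $\Lambda$ have Lebesgue density proportional to $e^{-H_\Lambda}$. It is *grand canonical* with activity $z$ if, given $\mathcal F_{\Lambda^c}$, their density with respect to the unit Poisson process is proportional to $z^{N_\Lambda}e^{-H_\Lambda}$.

Throughout, $P$ is a stationary ergodic canonical Gibbs measure. No estimator below depends on $P$, so the results pass to non-ergodic measures by ergodic decomposition, with mixed normal limits.

### Variational estimators

Let $v=(v^1,\dots,v^p)$ be vector fields $v^i(x,\omega)\in\mathbb R^d$ that vanish unless $x$ lies in a compact subset of an open cube $Q$. Assume they are *regularizing* as in [BD]: $v$ is a.e. differentiable in $x$, and $ve^{-H}$ is absolutely continuous in $x$ along almost every coordinate line. Define
$$a^{ij}=\sum_{x\in\omega}v^i\cdot\nabla_xH^j,\qquad b^i=\sum_{x\in\omega}\big(\operatorname{div}_xv^i-v^i\cdot\nabla_xH^0\big),\qquad Y=a\theta-b .$$
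Then $Y^ie^{-H}=-\sum_x\operatorname{div}_x(v^ie^{-H})$. If all terms are absolutely integrable, integration over the points in $Q$ gives the identity of [BD, proof of Proposition 1]:
$$E[Y\mid\mathcal G_Q]=0.\tag{1}$$

For centred cubes $W_n\subset\Lambda_n$ with $|W_n|/\ell_n\to1$, put
$$\hat A_n=\frac1{\ell_n}\int_{W_n}a_u\,du,\qquad \hat b_n=\frac1{\ell_n}\int_{W_n}b_u\,du,\qquad X_n=\frac1{\sqrt{\ell_n}}\int_{W_n}Y_u\,du .$$
The estimator $\hat\theta_n=\hat A_n^{-1}\hat b_n$ satisfies
$$\sqrt{\ell_n}\,(\hat\theta_n-\theta)=-\hat A_n^{-1}X_n.\tag{2}$$
Estimators are set to zero when the matrix to be inverted is singular. Write $A=Ea$ and $\Sigma=\int E[YY_u^\top]\,du$.

We say that $v$ has *radius* $r$ if $Q\subset\Lambda_r$ and $a,b$ are $\mathcal F_{\Lambda_r}$-measurable. In that case put
$$\hat\Sigma_n(t)=\frac1{\ell_n}\iint_{u,u'\in W_n,\ \|u-u'\|\le2r}(a_ut-b_u)(a_{u'}t-b_{u'})^\top du\,du'.$$

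### The shift-invariant estimator

**Assumption (A).** The fields $V=(V^1,\dots,V^p)$ are shift invariant and regularizing. They and the $\nabla_xH^j$ have finite range, and
$$\sum_{x\in\omega\cap[0,1]^d}\Big(|V|+|\nabla_xV|+|V|\sum_{j=0}^p|\nabla_xH^j|\Big)\in L^2 .$$
The matrix with entries $E\sum_{x\in\omega\cap[0,1]^d}V^i\cdot\nabla_xH^j$ is invertible.

In [BD], $V^i=g_i\mathbf 1$ with $\mathbf 1=(1,\dots,1)$. Fix $\psi\in C_c^\infty(\mathbb R^d)$ with $\int\psi=1$. The field $v=\psi V$ has some radius $r$, and its matrix $A$ is the one in (A). Take $W_n=\Lambda_{n-r}$ and $w_n=\psi*1_{W_n}$. Then $\hat\theta_n$ solves
$$\sum_{x\in\omega}w_n(x)\Big(V^i\cdot\nabla_x(H^0+\hat\theta_n\cdot\mathbf H)-\operatorname{div}_xV^i\Big)=\sum_{x\in\omega}V^i\cdot\nabla w_n(x),\qquad i\le p .$$
The shift-invariant estimator $\check\theta_n$ of [BD] has $1_{\Lambda_n}$ in place of $w_n$ and zero on the right. The two equations differ only near the boundary.

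**Theorem 1.** Under (A), $\hat\theta_n\to\theta$ a.s., $\hat\Sigma_n(\hat\theta_n)\to\Sigma$ in probability, and
$$\sqrt{\ell_n}\,(\hat\theta_n-\theta)\Rightarrow\mathcal N(0,A^{-1}\Sigma A^{-\top}).\tag{3}$$

**Theorem 2.**

(a) Assume (A). Suppose that $d=1$, or that $d=2$ and $P$ is ergodic under the translations along each axis. Then $\check\theta_n$ also satisfies (3).

(b) For every $d\ge3$ there are a finite-range non-hereditary model with $p=1$, an ergodic Gibbs measure, and a bounded field satisfying (A), such that $n(\check\theta_n-\theta)$ does not tend to zero in probability. In particular $\sqrt{\ell_n}(\check\theta_n-\theta)$ is not tight. The test function has the form $g=\Psi\,\mathbf 1\cdot\nabla H^1$, $\Psi\ge0$, recommended in [BD].

The condition in (a) holds, for example, if $P$ is tail trivial.

### Infinite range

**Theorem 3.** Let $H^0=0$, and let $H^1,\dots,H^p$ be the pair energies of linearly independent even potentials $\varphi^j\in C^\infty(\mathbb R^d\setminus\{0\})$. Let $s>d$, and let $m\ge0$ be an integer with $s+m+1>3d/2$. Assume
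$$|\nabla^l\varphi^j(x)|\le C|x|^{-s-l}\qquad(|x|\ge1,\ 0\le l\le m+2).$$
Let $P$ be grand canonical, with all moments of $N_{\Lambda_1}$ finite. Then the explicit estimator of Section 5, which uses only $\omega\cap\Lambda_n$, satisfies (3) with $A$ positive definite.

The moment condition holds for tempered Gibbs measures of superstable, lower regular potentials [R2]. The theorem covers $\varphi^j=|x|^{-s_j}$ for any distinct $s_j>d$.

### Efficiency

Put $T_\Lambda=(N_\Lambda,\mathbf H_\Lambda)$ and
$$S_\Lambda=\mathbf H_\Lambda-E[\mathbf H_\Lambda\mid\mathcal G_\Lambda],\qquad S'_\Lambda=T_\Lambda-E[T_\Lambda\mid\mathcal F_{\Lambda^c}].$$
Up to sign, these are the scores of the canonical likelihood for $\theta$ and of the full likelihood for $(-\log z,\theta)$, given the boundary condition. Let $Z_n=S_{\Lambda_n}/\sqrt{\ell_n}$ and $Z'_n=S'_{\Lambda_n}/\sqrt{\ell_n}$. The Fisher informations per unit volume are
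$$J_n=E[Z_nZ_n^\top],\qquad I_n=E[Z'_nZ_n'^\top].$$

**Assumption (E).** The energies $H^0,\dots,H^p$ are finite. For some integer $R$, each $H^j_\Lambda$ depends only on points at sup-distance less than $R$ from $\Lambda$. For an open cube $Q$ and a fixed exterior, $H^j_Q$ is locally Lipschitz in the positions of the distinct points in $Q$. Finally, all $\mathbf H_{\Lambda_n}$ are in $L^2$, and some $J_n$ is positive definite.

**Theorem 4.** There is an estimator $\theta^*_n$, given by formula (10) and depending only on the functions $H^j$ and on $\omega\cap\Lambda_n$, with the following properties.

(a) Assume (E) and that $(J_n)$ is bounded. Then $J_n$ converges to a positive definite matrix $J$, and
$$\sqrt{\ell_n}\,(\theta_n^*-\theta)=-J^{-1}Z_n+o_P(1)\Rightarrow\mathcal N(0,J^{-1}).$$

(b) Assume (E), that $P$ is grand canonical, and that $(I_n)$ is bounded. Then (a) applies, $I_n$ converges to an invertible matrix $I$, and $J^{-1}=(I^{-1})_{\theta\theta}$. Thus $\theta^*_n$ attains the Cramér–Rao bound of the full likelihood with unknown activity.

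(c) Let $H^0=0$, and let $\mathbf H$ come from linearly independent finite-range pair potentials that are locally Lipschitz off the origin. Let $\Theta$ be the interior of the cone of superstable parameters. For Lebesgue-almost every $(z,\theta)\in(0,\infty)\times\Theta$, the hypotheses of (b) hold for every ergodic Gibbs measure with $N_{\Lambda_1}\in L^4$.

## 3. A central limit theorem, and the proof of Theorem 1

The next proof follows the Stein–Bolthausen method [Bo], as used in [JK, CJ]. Its finite-range case is essentially contained in [De].

**Lemma 1.** Let $Y\in L^2$ satisfy $E[Y\mid\mathcal F_{Q^c}]=0$. Suppose there is a measurable function $Y^*(u)$ of $(u,\omega\cap Q^c)$ such that
$$D=\int_{\mathbb R^d}|Y_u-Y^*(u)|\,du\in L^2 .$$
Then the integral defining $\Sigma$ converges absolutely, $E[X_nX_n^\top]\to\Sigma$, and $X_n\Rightarrow\mathcal N(0,\Sigma)$.

*Proof.* We may take $Y$ scalar and $W_n=\Lambda_n$, with $n$ real. Put
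$$K=\int(Y_w-Y^*(w))\,dw,\qquad K_{n,u}=\Big(\int_{\Lambda_n-u}(Y_w-Y^*(w))\,dw\Big)_u .$$
Conditional centring gives $E[YY^*(w)]=0$ for a.e. $w$. Hence $\Sigma=E[YK]$, with absolute convergence.

We have $|K_{n,u}|\le D_u$. By dominated convergence, $E|Y_u(K_{n,u}-K_u)|\to0$ as $\operatorname{dist}(u,\Lambda_n^c)\to\infty$. The ergodic theorem therefore gives
$$\frac1{\ell_n}\int_{\Lambda_n}Y_uK_{n,u}\,du\to\Sigma\quad\text{in }L^1.\tag{4}$$

The variable $X_n-K_{n,u}/\sqrt{\ell_n}$ is $\mathcal F_{(Q+u)^c}$-measurable. So $EX_n^2$ is the mean of the left side of (4). For the same reason, $\phi_n(t)=Ee^{itX_n}$ satisfies
$$\phi_n'(t)=\frac{i}{\sqrt{\ell_n}}\int_{\Lambda_n}E\Big[Y_ue^{itX_n}\big(1-e^{-itK_{n,u}/\sqrt{\ell_n}}\big)\Big]du .$$
Use $|1-e^{-iy}-iy|\le2\min(|y|,y^2)$. The remainder contributes at most $2E[|Y|\min(|t|D,t^2D^2/\sqrt{\ell_n})]$, which tends to zero. By (4), $\phi_n'(t)=-t\Sigma\phi_n(t)+o(1)$ locally uniformly in $t$. Thus $\phi_n(t)\to e^{-t^2\Sigma/2}$. ∎

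*Proof of Theorem 1.* By (A), $a,b\in L^2$ and (1) holds. Apply Lemma 1 with $Y^*(u)=Y_u1\{\|u\|>2r\}$. The ergodic theorem gives $\hat A_n\to A$ and $\hat b_n\to A\theta$ a.s. Consistency follows, and (2) gives (3).

The matrix $\hat\Sigma_n(t)$ is a quadratic polynomial in $t$. Up to boundary terms vanishing in $L^1$, its coefficients are ergodic averages of integrable variables. Its limit at $t=\theta$ is $\Sigma$, so $\hat\Sigma_n(\hat\theta_n)\to\Sigma$. ∎

## 4. Proof of Theorem 2

Let $\xi^i(x)=V^i\cdot\nabla_xH-\operatorname{div}_xV^i$ and $\Xi_n=\sum_{x\in\omega\cap\Lambda_n}\xi(x)$. By the ergodic theorem,
$$\check\theta_n-\theta=-(A+o(1))^{-1}\,\Xi_n/\ell_n\quad\text{a.s.}$$
For a set $B$ put $\rho_B(x)=(1_B-\psi*1_B)\xi+V\cdot\nabla(\psi*1_B)$. This function is supported within bounded distance of $\partial B$. It satisfies $\rho_{B^c}=-\rho_B$, and
$$\Xi_n=\int_{\Lambda_n}Y_u\,du+\sum_{x\in\omega}\rho_{\Lambda_n}(x).\tag{5}$$

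### Part (a)

It suffices to show that the last sum is $o(n^{d/2})$ in $L^1$. For $d=1$ it is $O(1)$.

For $d=2$, let $B=\{x^{(1)}<0\}$ and $F=\sum_{x\in\omega,\ 0\le x^{(2)}<1}\rho_B(x)\in L^1$. Up to corner terms bounded in $L^1$, the two vertical sides contribute
$$\int_{-n}^nF_{(n,t)}\,dt-\int_{-n}^nF_{(-n,t)}\,dt .$$
By stationarity and ergodicity along the vertical axis, each integral is $2nEF+o(n)$ in $L^1$. The leading terms cancel. The horizontal sides are treated in the same way. ∎

### Part (b)

**The model.** Let $\varepsilon=1/(2d)$ and $\mathcal E=\{\pm4e_1,\dots,\pm4e_d\}$. Call $x\in\omega$ *good* if:

- no other point lies within sup-distance $3$ of $x$; and
- for every $e\in\mathcal E$ there is $x^e\in\omega$ with $\|x^e-x-e\|<\varepsilon$.

Let $H^0_\Lambda=0$ if all points within sup-distance $5$ of $\Lambda$ are good, and $H^0_\Lambda=+\infty$ otherwise. Let $H^1$ be the pair energy of the potential equal to $\frac12|x-e|^2$ when $\|x-e\|<\varepsilon$ for some $e\in\mathcal E$, and to zero otherwise.

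If all points are good, the maps $x\mapsto x^e$ are well defined and commute, since $4\varepsilon<3$. They define an action of $\mathbb Z^d$. The action is free, because $k\in\mathbb Z^d$ moves each point by at least $3.5\|k\|$.

**A lattice field.** Consider fields $\eta:\mathbb Z^d\to\mathbb R^d$ with nearest-neighbour weights
$$e^{-\theta|\eta_k-\eta_l|^2/2}\,1\{\|\eta_k-\eta_l\|<\varepsilon\}.$$
In a box with zero boundary values, this is a Gaussian free field restricted to a symmetric convex set. Such a restriction does not increase variances, by the Brascamp–Lieb inequality [BL]. As $d\ge3$, we get $E|\eta_k|^2\le C_d/\theta$ uniformly in the box.

Average over translations and take a stationary weak limit. In finite volume, each coordinate of a nearest-neighbour increment has a symmetric log-concave law on $[-\varepsilon,\varepsilon]$. Its modulus therefore exceeds $(1-\delta)\varepsilon$ with probability at most $\delta$. Hence all constraints are a.s. strict in the limit. The Gibbs kernels are continuous at such fields, so the limit is Gibbs.

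Choose an ergodic component with $E|\eta_0|^2\le C_d/\theta$. Put $\mathsf e(x)=\exp(i\pi x^{(1)}/2)$, and take $\theta$ so large that $E\,\mathsf e(\eta_0)\neq0$.

**The point process.** Let $U$ be independent of $\eta$ and uniform on $[0,4)^d$. Put $x_k=U+4k+\eta_k$. The law $P$ of $\{x_k\}$ is stationary and ergodic.

To see that $P$ is Gibbs, fix a finite box $B\subset\mathbb Z^d$. Consider an all-good configuration formed by $\{x_k:k\notin B\}$ and finitely many further points. Every orbit is infinite, and $\mathbb Z^d\setminus B$ is connected. So there is only one orbit, and the further points are uniquely labelled by $B$.

Consequently, given $U$ and $\eta|_{B^c}$, the unlabelled set $\{x_k:k\in B\}$ has the Gibbs density of our model among finite configurations. On the event that no $x_k$ with $k\notin B$ lies in $\Lambda$, condition further on $\omega\cap\Lambda^c$. This event has probability tending to one as $B\uparrow\mathbb Z^d$. Hence $P$ is Gibbs, for every activity.

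**The test function.** Let $\beta(x)=(x^e-x-e)_{e\in\mathcal E}$, so that $\nabla_xH^1=-\sum_e\beta_e$. Take $V=g\mathbf 1$ with $g=\Psi(\beta)\,\mathbf 1\cdot\nabla_xH^1$. Here $\Psi\ge0$ is smooth and compactly supported in $\{\max_e\|\beta_e\|<\varepsilon\}$, and $g=0$ where $\beta$ is undefined. This field is bounded and has finite range. It is regularizing, because $\Psi$ vanishes before a constraint becomes active.

We can choose $\Psi$ with $c:=E[g(x_0)\mathsf e(\eta_0)]\ne0$. Otherwise, since $\mathbf 1\cdot\nabla_{x_0}H^1\neq0$ a.s., we would have $E[\mathsf e(\eta_0)\mid\beta(x_0)]=0$, contrary to the choice of $\theta$. For this $\Psi$ we have $A>0$, so (A) holds.

Integration by parts in $\eta_0$ gives $E[\xi(x_0)\mathsf e(\eta_0)]=i\pi c/2$. By stationarity of $\eta$,
$$E[\Xi_n\mathsf e(-U)]=4^{-d}\,\frac{i\pi c}{2}\int_{\Lambda_n}\mathsf e(-x)\,dx=2ic\,4^{-d}(2n)^{d-1}\sin\frac{\pi n}2 .$$
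So $\Xi_n/n^{d-1}$ does not tend to zero in $L^1$. By (5) and Lemma 1 it is bounded in $L^2$. Therefore it does not tend to zero in probability, and neither does $n(\check\theta_n-\theta)$. ∎

## 5. Proof of Theorem 3

The obstacle is the force exerted by unobserved points. We move several points at once, so that the first $m$ Taylor terms of this force cancel.

**Construction.** Let $q_1,\dots,q_{k-1}$ be a basis of the polynomials on $\mathbb R^d$ of degree less than $m$. For $\mathbf x=(x_1,\dots,x_k)$, define cofactors $c_i(\mathbf x)$ by
$$\sum_{i=1}^kc_i(\mathbf x)f(x_i)=\det\big[f(x_i),q_1(x_i),\dots,q_{k-1}(x_i)\big]_{i\le k}.$$
This sum vanishes for polynomials $f$ of degree less than $m$. If $m=0$, then $k=1$ and $c_1=1$.

Choose $\varepsilon>0$ so small that $k\varepsilon^d<1$ and the $\varphi^j$ are linearly independent on $\{|x|>\varepsilon\}$. Let $\kappa:\mathbb R^d\to[0,1]$ be smooth, positive exactly on $\{|x|>\varepsilon\}$, and equal to $1$ for $|x|\ge1$. Let $\psi\ge0$ be smooth and positive exactly on the open unit ball. For an ordered $k$-tuple $\mathbf x$ of distinct points of $\omega$, put
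$$\chi=\prod_{i}\Big(\psi(x_i)\prod_{y\in\omega\setminus x_i}\kappa(x_i-y)\Big),\qquad G^j=\sum_ic_i\nabla_{x_i}H^j .$$
The fields $v^j(x,\omega)=\sum_{\mathbf x}\sum_i1\{x_i=x\}\chi c_iG^j$ are regularizing, with $Q=\Lambda_2$. They give
$$a^{jl}=\sum_{\mathbf x}\chi\,G^j\cdot G^l,\qquad b^j=\sum_{\mathbf x}\sum_i\operatorname{div}_{x_i}(\chi c_iG^j).$$
The estimator is $\hat A_n^{-1}\hat b_n$ with $W_n=\Lambda_{n-n/\log n}$, evaluated at the observed configuration $\omega\cap\Lambda_n$.

**Influence of distant points.** Put $\gamma=s+m+1$ and $M=\big(1+\sum_{y\in\omega}(1+|y|)^{-s}\big)^{k+2}$. By Minkowski's inequality, $M$ has all moments. The cutoff $\chi$ removes the singularities, so the sums defining $a$ and $b$ are bounded absolutely by $CM$. Thus (1) holds.

A point $y$ with $|y|>3$ does not affect $\chi$. It contributes $\sum_ic_i\nabla\varphi^j(x_i-y)$ to $G^j$. This sum is unchanged if we subtract from $x\mapsto\nabla\varphi^j(x-y)$ its Taylor polynomial of degree $m-1$ at $0$. Hence the contribution and its first derivatives in $\mathbf x$ are $O(|y|^{-\gamma})$. If $\omega'$ is obtained from $\omega$ by deleting points with $|y|>3$, it follows that
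$$|a(\omega)-a(\omega')|+|b(\omega)-b(\omega')|\le CM(\omega)\sum_{y\in\omega\setminus\omega'}|y|^{-\gamma}.\tag{6}$$

Take $Y^*(u)=Y_u(\omega\cap Q^c)1\{|u|>r\}$ with $r$ large. By (6),
$$D\le\int_{|u|\le r}|Y_u|\,du+CN_Q\int_{|u|>r}M_u|u|^{-\gamma}du\in L^2 .$$
So Lemma 1 applies. Also by (6), replacing $\omega$ by $\omega\cap\Lambda_n$ changes $\hat A_n$ and $\hat b_n$ in $L^1$ by
$$O\big((n/\log n)^{d-\gamma}\big)=o(n^{-d/2}),$$
since $\gamma>3d/2$. In view of (2), it remains to prove that $A$ is positive definite.

**Identifiability.** Clearly $A$ is symmetric and nonnegative. Suppose $t^\top At=0$, and put $f=\sum_jt_j\varphi^j$. Then a.s. $\sum_jt_jG^j=0$ whenever $\chi>0$.

Given the exterior of a large ball, the law inside the ball is equivalent to the Poisson law. Compare the interior configurations $\mathbf x$ and $\mathbf x\cup\{y\}$. By subtraction and continuity,
$$\sum_ic_i(\mathbf x)\nabla f(x_i-y)=0$$
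whenever all $|x_i|<1$ and the points $x_1,\dots,x_k,y$ are more than $\varepsilon$ apart.

Now $c_1$ is a nonzero polynomial in $x_2,\dots,x_k$ alone, while the other $c_i$ have degree less than $m$ in $x_1$. Differentiating $m$ times in $x_1$ and using continuity gives $\nabla^{m+1}f(x_1-y)=0$. Since $k\varepsilon^d<1$, every vector of length greater than $\varepsilon$ occurs as such a difference $x_1-y$.

Thus $f$ is a polynomial on each component of $\{|x|>\varepsilon\}$. It tends to zero at infinity, so it vanishes there. Hence $t=0$. ∎

## 6. Proof of Theorem 4

### Part (a)

**Step 1: a countable dictionary.** Fix an integer $L\ge1$ and $Q=\Lambda_L$. An *elementary field* is specified by:

- disjoint closed rational boxes $B_1,\dots,B_q\subset Q$;
- a function $f$ from a countable $C^1$-dense subset of $C_c^\infty(\operatorname{int}\prod_iB_i;\mathbb R^{dq})$;
- an event $\mathsf E$ from a countable algebra generating $\mathcal F_{\Lambda_{L+R}\setminus Q}$;
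- an integer $M$.

The field is $v(x_i,\omega)=f_i(x_1,\dots,x_q)$ when three conditions hold: $\omega\cap Q=\{x_1,\dots,x_q\}$ with $x_i\in B_i$; the event $\mathsf E$ occurs; and, for the given exterior, all $H^j_Q$ are $M$-Lipschitz on $\prod_iB_i$. Otherwise it is zero. It has radius $L+R$, and its $a$ and $b$ are bounded.

*Claim: each coordinate of $S_Q$ lies in the closed span in $L^2$ of the elementary variables $Y$.*

Let $F\in L^2(\mathcal F_{\Lambda_{L+R}})$ be orthogonal to all of them. Varying $\mathsf E$ and $M$ shows that, for almost every exterior,
$$\int F\operatorname{div}(fe^{-H_Q})\,d\mathbf x=0$$
for all $f$ in the countable families. By density and mollification, this extends to compactly supported Lipschitz $f$. Taking $f=e^{H_Q}\tilde f$ with $\tilde f$ smooth shows that $F$ has zero distributional gradient.

The space of $q$-point subsets of $Q$ is connected. So $F$ is $\mathcal G_Q$-measurable, and hence orthogonal to $S_Q$. Since $S_Q\in L^2(\mathcal F_{\Lambda_{L+R}})$, the claim follows.

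Enumerate, with an index $k$, all $p$-tuples of rational linear combinations of elementary fields with a common cube $Q_k$. This list does not depend on $\theta$ or $P$. Take $W_n=\Lambda_{n-\log n}$, and write $r_k,a^k,b^k,Y^k,A_k,\Sigma_k,X_n^k,\hat A_k,\hat b_k,\hat\Sigma_k$ for the associated objects.

If $Q_k+u\subset\Lambda_n$, then $S_{\Lambda_n}-\mathbf H_{Q_k+u}$ is $\mathcal G_{Q_k+u}$-measurable. Integration by parts therefore gives
$$E[Y^k_uS_{\Lambda_n}^\top\mid\mathcal G_{Q_k+u}]=E[a^k_u\mid\mathcal G_{Q_k+u}].\tag{7}$$

**Step 2: local fields approximate the score.** This step is in the spirit of Varadhan's non-gradient method [Va]. By (7), $E[X_n^kZ_n^\top]\to A_k$. With Lemma 1,
$$0\preceq E\big[(X_n^k-Z_n)(X_n^k-Z_n)^\top\big]=J_n-(A_k+A_k^\top-\Sigma_k)+o(1).\tag{8}$$

Let $Q_k=\Lambda_L$ and $h=2L+R$. By (1), the translates $Y^k_{hj}$, $j\in\mathbb Z^d$, are orthogonal. Write the integral of $Y^k_u$ over a large cube as an integral over $[0,h)^d$ of such lattice sums. Minkowski's inequality then gives
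$$\Sigma_k\preceq h^dE[Y^kY^{k\top}].$$
Moreover $A_k=E[Y^kS_{\Lambda_L}^\top]$. By Step 1, we can choose $Y^k$ arbitrarily close to $h^{-d}S_{\Lambda_L}$ in $L^2$. So for every $L$ and $\delta>0$ there is $k$ with
$$A_k+A_k^\top-\Sigma_k\succeq(2L/h)^dJ_L-\delta\,\mathrm{Id}.\tag{9}$$

By (8) and (9), $\liminf_nt^\top J_nt\ge(2L/h)^d\,t^\top J_Lt$ for all $t$ and $L$. Letting $L\to\infty$ shows that $J_n$ converges. The same inequality and (E) show that the limit $J$ is positive definite.

Put $\Gamma_k=\operatorname{tr}(2A_k-\Sigma_k)$. By (8) and (9) again,
$$\epsilon_k^2:=\lim_n\|X_n^k-Z_n\|_2^2=\operatorname{tr}J-\Gamma_k,\qquad\inf_k\epsilon_k=0 .$$
Cauchy–Schwarz gives $|A_k-J|\le C\epsilon_k$, and $\Sigma_k\to J$ along any sequence with $\epsilon_k\to0$. Since $X_n^k\Rightarrow\mathcal N(0,\Sigma_k)$ for each $k$, we obtain $Z_n\Rightarrow\mathcal N(0,J)$.

**Step 3: the estimator.** We aggregate the dictionary by the standard device of exponential weights. Let $\mathcal K_n$ be the set of $k$ for which $k$, $r_k$, $\sup|a^k|$ and $\sup|b^k|$ are all at most $\log n$. All sums below are over $\mathcal K_n$. Define
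$$\tilde\theta=\Big(\sum_k\hat A_k^\top\hat A_k\Big)^{-1}\sum_k\hat A_k^\top\hat b_k,\qquad \hat\Gamma_k(t)=\operatorname{tr}\big(2\hat A_k-\hat\Sigma_k(t)\big),\qquad \pi_k(t)=\frac{n^{\hat\Gamma_k(t)}}{\sum_ln^{\hat\Gamma_l(t)}},$$
$$\theta_n^*=\Big(\sum_k\pi_k(\tilde\theta)\hat A_k\Big)^{-1}\sum_k\pi_k(\tilde\theta)\hat b_k.\tag{10}$$

Write $\tilde O$ for bounds that hold up to a fixed power of $\log n$, uniformly in $k\in\mathcal K_n$. By (1), $\|X_n^k\|_2=\tilde O(1)$. Some $A_k$ is invertible by Step 2, so $\tilde\theta-\theta=\tilde O_P(\ell_n^{-1/2})$.

The map $(\hat\Gamma_k)\mapsto(\pi_k)$ is $2\log n$-Lipschitz from $\ell^\infty$ to $\ell^1$. Replacing $\tilde\theta$ by $\theta$ therefore changes the weights by $\tilde O_P(\ell_n^{-1/2})$. Put $\pi_k=\pi_k(\theta)$, $\bar X=\sum_k\pi_kX_n^k$ and $\bar A=\sum_k\pi_k\hat A_k$. As in (2), it suffices to prove that, in probability,
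$$\bar X-Z_n\to0,\qquad\bar A\to J.\tag{11}$$

**Step 4: decoupling the weights.** Call $F=F_n$ *slow* if $|F|\le1$ and deleting the points in any cube of side at most $2\log n$ changes $F$ by $\tilde O(\ell_n^{-1})$. Such a deletion changes $\hat A_k$ and $\hat\Sigma_k(\theta)$ by $\tilde O(\ell_n^{-1})$. So the $\pi_k$ are slow. For slow $F$ we claim
$$E[FX_n^kZ_n^\top]=E[F\hat A_k]+\tilde O(\ell_n^{-1/2}),\qquad E[FX_n^kX_n^{k\top}]=E[F\hat\Sigma_k(\theta)]+\tilde O(\ell_n^{-1/2}).\tag{12}$$

Let $F^u=F(\omega\setminus(Q_k+u))$. By (7), $E[F^uY^k_uS_{\Lambda_n}^\top]=E[F^ua_u^k]$. Since $\|S_{\Lambda_n}\|_2=O(\sqrt{\ell_n})$, replacing $F^u$ by $F$ on both sides costs $\tilde O(\ell_n^{-1/2})$. Integrating over $u\in W_n$ and dividing by $\ell_n$ proves the first identity.

For the second, write
$$X_n^kX_n^{k\top}-\hat\Sigma_k(\theta)=\frac1{\ell_n}\int_{W_n}Y^k_uU(u)^\top du,\qquad U(u)=\int_{u'\in W_n,\ \|u'-u\|>2r_k}Y^k_{u'}\,du'.$$
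By (1), $E[F^uY^k_uU(u)^\top]=0$. Also $\|U(u)\|_2=\tilde O(\sqrt{\ell_n})$. The same replacement proves the second identity.

**Step 5: proof of (11).** The entropy of $(\pi_k)$ is at most $\log|\mathcal K_n|$. Hence
$$\sum_k\pi_k\hat\Gamma_k(\theta)\ge\max_k\hat\Gamma_k(\theta)-\frac{\log\log n}{\log n}.$$
By convexity and (12), for each fixed $l$,
$$E|\bar X-Z_n|^2\le\sum_kE\big[\pi_k|X_n^k-Z_n|^2\big]=\operatorname{tr}J_n-E\sum_k\pi_k\hat\Gamma_k(\theta)+o(1)\le\epsilon_l^2+o(1).$$
Thus $\bar X-Z_n\to0$ in $L^2$.

Let $\Delta$ be an entry of $\bar A-J$, and let $F=\tanh\Delta$. Both $F$ and $F\pi_k$ are slow. By (12),
$$E[F(\bar A-\hat A_l)]=E[F(\bar X-X_n^l)Z_n^\top]+o(1),$$
which has norm at most $C\epsilon_l+o(1)$. We also have $\hat A_l\to A_l$ in $L^1$ and $|A_l-J|\le C\epsilon_l$. Since $\inf_l\epsilon_l=0$, we get $E[\Delta\tanh\Delta]\to0$. This proves (11). ∎

### Part (b)

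Since $J_n\preceq(I_n)_{\theta\theta}$, part (a) applies. The identity to be proved is a form of the Lebowitz–Percus–Verlet formula [LPV].

Let $\lambda(x,\omega)=z\exp(H_Q(\omega)-H_Q(\omega\cup x))$ for $x\in Q=\Lambda_L$. Consider bounded functions $f(x,\omega\cap\Lambda_{L+R})$ that vanish unless $x\in Q$, $N_Q\le M$ and $\lambda\le M$, for some $M$. Define the bounded local variables
$$D=\sum_{x\in\omega}f(x,\omega\setminus x),\qquad B=\int f\lambda\,dx,\qquad G=D-B .$$
The Georgii–Nguyen–Zessin formula [NZ] says that
$$E[FD]=E\int F(\omega\cup x)f(x,\omega)\lambda(x,\omega)\,dx.\tag{13}$$
It gives $E[G\mid\mathcal F_{Q^c}]=0$ and $E[GN_Q]=EB$.

Suppose $F\in L^2(\mathcal F_{\Lambda_{L+R}})$ is orthogonal to all such $G$. By (13) and $\lambda>0$, it is a.e. unchanged by inserting a point in $Q$. Hence it is $\mathcal F_{Q^c}$-measurable. So each coordinate of $S'_Q$ is an $L^2$ limit of variables $G$.

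Step 2 now applies with $S'$ and $\mathcal F_{Q^c}$ in place of $S$ and $\mathcal G_Q$, and with $A_k$ read as the covariance with $S'_Q$. It shows that $I_n\to I$ with $I_{NN}>0$. It also shows that each coordinate of $Z_n'$ is approximated arbitrarily well, in $\limsup_n\|\cdot\|_2$, by variables $X_n(G)=\ell_n^{-1/2}\int_{W_n}G_u\,du$.

Fix one such variable $G'=D'-B'$ with $EB'=1$. We claim that
$$EB=0\quad\Longrightarrow\quad E[X_n(G)\mid\mathcal G_{\Lambda_n}]\to0\ \text{ in }L^2.\tag{14}$$
Let $F$ be a bounded function of $(\omega\cap\Lambda_n^c,N_{\Lambda_n})$, and let $F^+$ be its value at $N_{\Lambda_n}+1$. If $u,u'\in W_n$ are farther apart than a fixed constant, (13) gives
$$E[FD_uB'_{u'}]=E[F^+B_uB'_{u'}]=E[FB_uD'_{u'}].$$
So $G_uB'_{u'}-B_uG'_{u'}$ has conditional mean zero given $\mathcal G_{\Lambda_n}$. Integrate over $u$ and $u'$, and write $\bar B=\ell_n^{-1}\int_{W_n}B_u\,du$. This yields
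$$E\big[X_n(G)\bar B'-\bar BX_n(G')\mid\mathcal G_{\Lambda_n}\big]=O(\ell_n^{-1/2}).$$
By the ergodic theorem, $\bar B'\to1$ and $\bar B\to0$ in $L^2$. Thus (14) holds in $L^1$. By Lemma 1, $X_n(G)^2$ converges in law together with its mean, so it is uniformly integrable. This gives (14) in $L^2$.

Write $Z_n'=(\nu_n,Z_n'')$, with $\nu_n$ the coordinate belonging to $N$. Put $\zeta_n=Z_n''-I_{\theta N}I_{NN}^{-1}\nu_n$, so that $E[\zeta_n\nu_n]\to0$. Approximate a coordinate of $\zeta_n$ within $\delta$ by $X_n(G)$. Since $E[X_n(G)\nu_n]\to EB$, we have $|EB|\le C\delta$. Replacing $G$ by $G-(EB)G'$ and applying (14) shows that $E[\zeta_n\mid\mathcal G_{\Lambda_n}]\to0$ in $L^2$.

Finally, $Z_n=\zeta_n-E[\zeta_n\mid\mathcal G_{\Lambda_n}]$. Hence $J=I_{\theta\theta}-I_{\theta N}I_{NN}^{-1}I_{N\theta}$. So $I$ is invertible and $J^{-1}=(I^{-1})_{\theta\theta}$. ∎

### Part (c)

Put $\vartheta=(-\log z,\theta)$. Let $\mathcal Z_n(\vartheta,\omega)=\sum_q\frac1{q!}\int_{\Lambda_n^q}e^{-\vartheta\cdot T_{\Lambda_n}}d\mathbf x$ be the partition function with exterior $\omega\cap\Lambda_n^c$. The pressure
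$$\mathsf p(\vartheta)=\lim_n\ell_n^{-1}\log\mathcal Z_n(\vartheta,\emptyset)$$
exists and is finite and convex on $\mathbb R\times\Theta$ [R1, Chapter 3].

Superstability means that the energy of a finite configuration is at least $c\sum_iN_i^2-C\sum_iN_i$, where the $N_i$ are its counts in unit cubes and $c>0$. In particular the potential is bounded below. For small $\delta>0$, the interaction across $\partial\Lambda_n$ is therefore at least $-\delta c\sum_iN_i^2-C_\delta\Pi_n$. Here the $N_i$ count interior points, and $\Pi_n$ is the sum of squared counts of $\omega$ over the unit cubes of $\Lambda_{n+R}\setminus\Lambda_n$. It follows that
$$\mathcal Z_{n-R}(\vartheta,\emptyset)\le\mathcal Z_n(\vartheta,\omega)\le e^{C_\delta\Pi_n}\mathcal Z_n(\vartheta_\delta,\emptyset),\qquad\vartheta_\delta=(-\log z-C\delta,(1-\delta)\theta).\tag{15}$$

For small $t$ and each coordinate $j$,
$$E\big[e^{\pm tT^j_{\Lambda_n}}\mid\mathcal F_{\Lambda_n^c}\big]=\mathcal Z_n(\vartheta\mp te_j,\omega)/\mathcal Z_n(\vartheta,\omega).$$
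By (15) this is at most $e^{C_n(1+\Pi_n)}$. Since $\Pi_n\in L^2$, we get $T_{\Lambda_n}\in L^2$.

Next, $J_L$ is positive definite for large $L$. Indeed, suppose $t\cdot S_{\Lambda_L}=0$. Two-point configurations far from the boundary then force $\sum_jt_j\varphi^j$ to be constant, hence zero, so $t=0$. Thus (E) holds.

By (15) and the continuity of $\mathsf p$, we have $\ell_n^{-1}E\log\mathcal Z_n(\vartheta',\omega)\to\mathsf p(\vartheta')$ for every $\vartheta'\in\mathbb R\times\Theta$.

Fix $Q=\Lambda_L$ and $h=2L+R$. The window contains $K_n\sim\ell_n/h^d$ translates of $Q$ by vectors of $h\mathbb Z^d$. These blocks are independent given the configuration outside their union. Conditioning on that configuration and using Jensen's inequality gives
$$E\log E\big[e^{tT^j_{\Lambda_n}}\mid\mathcal F_{\Lambda_n^c}\big]\ge tET^j_{\Lambda_n}+K_n\,E\log E\big[e^{tS_Q'^j}\mid\mathcal F_{Q^c}\big].$$
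Add the inequalities for $t$ and $-t$, divide by $\ell_n$, and let $n\to\infty$. The logarithms on the right are nonnegative, so Fatou's lemma yields
$$\liminf_{t\to0}\frac{\mathsf p(\vartheta+te_j)+\mathsf p(\vartheta-te_j)-2\mathsf p(\vartheta)}{t^2}\ge(2L/h)^d(I_L)_{jj}.$$

The left side depends on neither $L$ nor $P$. A convex function of one variable is twice differentiable almost everywhere. By Fubini's theorem, the left side is therefore finite for all $j$ at almost every $\vartheta$. At such $\vartheta$, the sequence $(I_L)$ is bounded for every $P$ in the statement. ∎
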